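\documentclass{llncs}
\usepackage{amsmath,amssymb,xspace,url}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\Treewidth}{\textsc{Treewidth}\xspace}
\newcommand{\Pathwidth}{\textsc{Pathwidth}\xspace}
\newcommand{\TWVC}{\textsc{Treewidth [vc]}\xspace}
\newcommand{\PWVC}{\textsc{Pathwidth [vc]}\xspace}
\newcommand{\SAT}{\textsc{3-Sat}\xspace}
\newcommand{\OR}{\textsc{or}\xspace}
\newcommand{\containment}{$\mathrm{NP}\subseteq\mathrm{coNP/poly}$\xspace}
\newcommand{\ncontainment}{$\mathrm{NP}\not\subseteq\mathrm{coNP/poly}$\xspace}
\newcommand{\retire}{\mathsf{retire}}
\newcommand{\markcol}{\mathsf{mark}}
\newcommand{\test}{\mathsf{test}}
\newcommand{\claimqed}{\hfill$\diamondsuit$}
\newtheorem{numberedclaim}{Claim}
\spnewtheorem*{expansion}{Expansion Lemma}{\bfseries}{\itshape}

\title{On the Optimal Kernel Size for Computing Treewidth and Pathwidth}
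\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine how far an instance of \Treewidth can be compressed in terms of
the size of a vertex cover~$X$. Jansen (IPEC 2013) gave a kernel with
$\Oh(|X|^3)$ bits, ruled out $\Oh(|X|^{2-\epsilon})$ bits, and asked for the
right exponent. We prove that it is three: unless \containment, no
polynomial-time algorithm reduces \Treewidth to instances of any problem with
$\Oh(|X|^{3-\epsilon})$ bits. In particular, there is no kernel with
$\Oh(|X|)$ vertices or $\Oh(|X|^2)$ edges. More generally, for every
$\alpha\in[1,2]$ we rule out $\Oh(|X|^{1+\alpha-\epsilon})$ bits on graphs with
at most $|X|^\alpha$ vertices outside the cover. The case $\alpha=1$ implies
Jansen's sparsification lower bound for $n$-vertex graphs.

The same lower bounds hold for \Pathwidth. We match them by a kernel with
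$|X|^2+|X|$ vertices and $\Oh(|X|^3)$ bits, improving on the
$\Oh(|X|^3)$-vertex kernel of Bodlaender, Jansen, and Kratsch (SWAT 2012).
\end{abstract}

\section{Introduction}

Algorithms for hard problems usually begin by simplifying their input.
Kernelization measures the power of this step: it asks how small an instance
can be made in polynomial time, as a function of a parameter, without changing
its answer. Since the work of Dell and van Melkebeek~\cite{DellM14} it has been
possible to bound the \emph{degree} of a polynomial kernel from below, assuming
\ncontainment. One can therefore hope to prove that a given set of reduction
rules is essentially the best possible.

This paper does so for \Treewidth and \Pathwidth, which ask whether a graph~$G$
has treewidth, respectively pathwidth, at most~$k$. Neither problem has a kernel
of size polynomial in~$k$ unless \containment~\cite{BodlaenderDFH09,Drucker12}.
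Bodlaender, Jansen, and Kratsch~\cite{BodlaenderJK13,BodlaenderJK12} showed that
the situation changes when the parameter is the size of a given vertex
cover~$X$. The resulting problems, \TWVC and \PWVC, have kernels with
$\Oh(|X|^3)$ vertices. Jansen~\cite{Jansen15} proved that $n$-vertex instances
of either problem cannot be compressed to $\Oh(n^{2-\epsilon})$ bits unless
\containment, which excludes kernels with $\Oh(|X|^{2-\epsilon})$ bits. He also
improved the kernel for \TWVC to $\Oh(|X|^2)$ vertices and $\Oh(|X|^3)$ bits.
To our knowledge these have remained the best bounds. His paper asks whether
\TWVC has a kernel with $\Oh(|X|)$ vertices, or at least one with $\Oh(|X|^2)$
edges, and whether \PWVC has a kernel with $\Oh(|X|^2)$ vertices.

\textbf{Our results.}
We answer the first two questions negatively and the third positively. A graph
with vertex cover~$X$ is described by the $|X|\cdot|V(G)|$ entries of its
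adjacency matrix in the rows of~$X$. If at most $|X|^\alpha$ vertices lie
outside~$X$, for some $\alpha\geq1$, this takes $\Oh(|X|^{1+\alpha})$ bits. Our
main result (Theorem~\ref{thm:main}) is that for every $\alpha\in[1,2]$ this
exponent cannot be lowered, for either problem, unless \containment. Taking
$\alpha=1$ recovers the main theorem of~\cite{Jansen15}. Taking $\alpha=2$
raises the lower bound for \TWVC from quadratic to cubic, so that the kernel
of~\cite{Jansen15} has optimal size up to a factor $|X|^{o(1)}$. The cubic bound
carries over to the parameterization by a feedback vertex set.

The proof is an \OR-cross-composition~\cite{BodlaenderJK14}. For $\alpha=2$ it
embeds $r^3$ formulas into a graph whose vertex cover has size about~$r$, up to
factors polynomial in $\log r$ and the formula size. Several ingredients come
from earlier work. The cover consists of two cliques, with weights simulated by
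twin vertices, as in the NP-completeness proof of Arnborg et
al.~\cite{ArnborgCP87} and the compositions in~\cite{BodlaenderJK12,Jansen15}.
Arranging the inputs in a table goes back to Dell and Marx~\cite{DellM12}.
Jansen~\cite{Jansen15} selects an input by ``blanking out'' the competing ones,
and binary encodings of instance numbers appear in~\cite{BodlaenderJK12}.

The new difficulty is that a cubic amount of information has to be stored in the
edges between~$X$ and a table of about~$r^2$ vertices outside~$X$. A bag can
hold only about one row of this table. A decomposition must therefore be forced
to dispose of all other rows, to load most of the remaining row into its bag,
and never to trade this row for the few cover vertices on which it depends. We
achieve this by keeping the bags almost full throughout. The small amount of
free space shrinks at every choice that the decomposition makes, and this
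prevents it from returning to a rejected alternative. In this way the
decomposition is made to execute a branching program, at a cost in~$|X|$ that is
polynomial in the depth of the program and only linear in its size.

Our second result is a kernel for \PWVC with at most $|X|^2+|X|$ vertices
(Theorem~\ref{thm:kernel}). It can be encoded in $\Oh(|X|^3)$ bits, so the
optimal exponent for \PWVC is also three. We use the sets of vertices that
Jansen finds with the expansion lemma. Eliminating these vertices is not safe
for pathwidth, but we show that it is safe to turn their neighborhoods into
cliques. A rule from~\cite{BodlaenderJK12} then removes all but quadratically
many simplicial vertices.

\textbf{Related work.}
Polynomial lower bounds on kernel sizes are known for satisfiability and
covering problems~\cite{DellM14} and for packing
problems~\cite{DellM12,HermelinW12}, among others. Chapelle et
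al.~\cite{ChapelleLTV13} compute treewidth and pathwidth in time
$\Oh^*(3^{|X|})$. \Treewidth parameterized by a feedback vertex set of
size~$\ell$ has a kernel with $\Oh(\ell^4)$ vertices~\cite{BodlaenderJK13}.
Kernels for the different problem of deleting vertices to reach constant
pathwidth were recently studied by Ghazy et al.~\cite{GhazyGHS26}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Parameterized complexity and kernels.}
We write $[n]$ for $\{1,\ldots,n\}$. A parameterized problem is a set
$\mathcal Q\subseteq\Sigma^*\times\mathbb N$, and the integer in an instance is
its parameter. A \emph{generalized kernel of size~$h$} for~$\mathcal Q$ is a
polynomial-time algorithm that maps each instance with parameter~$\ell$ to an
equivalent instance of some fixed parameterized problem, whose length and
parameter are at most~$h(\ell)$. It is a \emph{kernel} if the target problem
is~$\mathcal Q$ itself. For graph problems we also measure kernels by the number
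of vertices or edges in their output.

\textbf{Cross-composition.}
An equivalence relation on~$\Sigma^*$ is \emph{polynomial} if equivalence is
decidable in polynomial time and every finite set of strings meets a number of
classes that is polynomial in the length of its longest string.

\begin{definition}[\cite{BodlaenderJK14}]
An \emph{\OR-cross-composition of cost~$f(t)$} of a language~$\mathcal L$ into a
parameterized problem~$\mathcal Q$ is a polynomial-time algorithm with the
following behavior. It receives strings $w_1,\ldots,w_t$ from one class of a
fixed polynomial equivalence relation. It returns an instance with parameter
$\Oh(f(t)\cdot\max_i|w_i|^c)$, for a constant~$c$, that belongs to~$\mathcal Q$
exactly when some~$w_i$ belongs to~$\mathcal L$.
\end{definition}

\begin{theorem}[{\cite[Theorem 6]{BodlaenderJK14}}]\label{thm:framework}
Let $\delta,\epsilon>0$. Suppose that an NP-hard language has an
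\OR-cross-composition of cost $t^{1/\delta+o(1)}$ into~$\mathcal Q$, and
that~$\mathcal Q$, with parameter~$\ell$, has a generalized kernel of size
$\Oh(\ell^{\delta-\epsilon})$. Then \containment.
\end{theorem}

\textbf{Graphs.}
Graphs are finite, simple, and undirected unless stated otherwise. We write
$N(v)$ and $N[v]$ for the open and closed neighborhood of a vertex, and $N(S)$
for the set of vertices outside~$S$ with a neighbor in~$S$. A vertex is
\emph{simplicial} if its neighborhood is a clique. A \emph{vertex cover} is a
vertex set whose complement is independent.

\textbf{Treewidth and pathwidth.}
A \emph{tree decomposition} of~$G$ is a tree whose nodes carry subsets
of~$V(G)$, called \emph{bags}, such that each edge of~$G$ lies within a bag and
the bags containing any given vertex form a nonempty subtree. Its \emph{width}
is the largest bag size minus one. A \emph{path decomposition} is a tree
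decomposition whose tree is a path, and we write it as a sequence of bags. The
minimum widths are $\tw(G)$ and $\pw(G)$, so $\tw(G)\leq\pw(G)$. We use the
standard facts that every clique is contained in some bag, and that pairwise
intersecting intervals have a common point (the Helly property).

\section{Cubic Lower Bound for Treewidth [VC]}\label{sec:lower}

We consider the following problem. \PWVC is defined in the same way, with
$\pw(G)$ in place of~$\tw(G)$.

\begin{quote}
\TWVC\\
\textbf{Input:} A graph~$G$, a vertex cover~$X$ of~$G$, and an integer~$k\geq0$.\\
\textbf{Parameter:} $|X|$.\\
\textbf{Question:} Is $\tw(G)\leq k$?
\end{quote}

\begin{theorem}\label{thm:main}
Let $1\leq\alpha\leq2$ and $\epsilon>0$. If \TWVC or \PWVC, restricted to
instances with $|V(G)\setminus X|\leq|X|^\alpha$, has a generalized kernel of
size $\Oh(|X|^{1+\alpha-\epsilon})$, then \containment.
\end{theorem}

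Section~\ref{sec:source} expresses the \OR of many formulas by a small branching
program. Section~\ref{sec:construction} turns such a program into a graph, and
Section~\ref{sec:properties} shows that the decompositions of this graph
simulate the program. The theorem is derived in Section~\ref{sec:proof}.

\subsection{The Source Problem}\label{sec:source}

We compose instances of \SAT in which each clause lists exactly three literals,
not necessarily distinct. They are first combined into an object of the
following kind.

\begin{definition}\label{def:program}
A \emph{table program}~$P$ of \emph{depth} $d\geq1$ consists of a set~$R$ of
\emph{rows}, a set~$C$ of \emph{columns}, and a directed multigraph whose
vertices are called \emph{junctions}. The junctions are partitioned into layers
$0,\ldots,d$, and each arc leads from a layer to the next. Layer~$0$ is a single
junction~$s$ and layer~$d$ is a single junction~$g$. A directed path from~$s$
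to~$g$ is a \emph{run}, and every junction lies on a run.

Each arc carries a possibly empty list of \emph{instructions} of the forms
\[
\retire(j)\ \ (j\in R),\qquad \markcol(y)\ \ (y\in C),\qquad
\test(F)\ \ (F\subseteq R\times C).
\]
The instructions along every run must occur in the following order.
\begin{enumerate}
\item All rows but one are retired, each exactly once. The remaining row is the
\emph{active row} of the run.
\item Some columns are marked, each at most once.
\item Some tests are performed.
\end{enumerate}
A run with active row~$j^*$ \emph{passes} $\test(F)$ if it marks every
column~$y$ with $(j^*,y)\in F$. It is \emph{accepting} if it passes all its
tests. The \emph{size}~$|P|$ is the number of arcs plus the total length of the
instruction lists.
\end{definition}

A test contributes one to the size, regardless of how large its set~$F$ is. This
is what allows a small program to hold many formulas.

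\begin{lemma}\label{lem:program}
Let $r=2^\rho$ and $q=2^\kappa$ for integers $\rho\geq1$ and
$0\leq\kappa\leq\rho$. Let $\varphi_{i,j,l}$, for $i,j\in[r]$ and $l\in[q]$, be
instances of \SAT with $m\geq1$ clauses each, on the variables
$\xi_1,\ldots,\xi_n$. In polynomial time one can construct a table program with
$r$ rows, $2nq$ columns, depth $d=\rho+\kappa+n+m$, and size $\Oh(rd^2)$, which
has an accepting run if and only if some $\varphi_{i,j,l}$ is satisfiable.
\end{lemma}

\begin{proof}
We first describe a \emph{selector} for $2^h$ items, each of which comes with a
list of instructions. Identify the items with the binary strings of length~$h$.
The selector is the complete binary tree on the strings of length at most~$h$,
directed away from the empty string. The arc from~$w$ to~$wb$ carries the lists
of all items that start with~$w$ followed by the bit~$1-b$. On the path to the
leaf~$u$, the list of an item $u'\neq u$ occurs exactly once, namely at the
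first position where $u$ and~$u'$ differ. The list of~$u$ does not occur. The
selector has fewer than $2^{h+1}$ arcs and contains $h$ copies of each list.

The rows are $R=[r]$. The columns are the pairs $(l,\lambda)$, where $l\in[q]$
and $\lambda$ is one of the $2n$ literals. The program has three stages, each
starting at the junction where the previous one ends.
\begin{enumerate}
\item Take a selector for the items $j\in[r]$, where the list of~$j$ is
$\retire(j)$. Merge its leaves into one junction.
\item Take a selector for the items $l\in[q]$, where the list of~$l$ marks the
$2n$ columns $(l,\lambda)$. To each leaf~$l$ attach a chain of $n$ consecutive
pairs of parallel arcs. The arcs of the $a$-th pair carry $\markcol((l,\xi_a))$
and $\markcol((l,\neg\xi_a))$, respectively. Merge the ends of the $q$ chains
into one junction.
\item For each $i\in[r]$ attach a chain of $m$ consecutive triples of parallel
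arcs. The $b$-th arc of the $a$-th triple carries $\test(F_{i,a,b})$, where
\[
F_{i,a,b}=\{(j,(l,\lambda)) : \lambda \text{ is literal $b$ of clause $a$ of }
\varphi_{i,j,l}\}.
\]
Merge the ends of the $r$ chains into~$g$.
\end{enumerate}
This is a table program of depth~$d$. The three stages have size $\Oh(r\rho)$,
$\Oh(qn(\kappa+1))$, and $\Oh(rm)$, for a total of $\Oh(rd^2)$.

A run amounts to a free choice of an active row~$j$, an index~$l$, a truth
assignment, an index~$i$, and a position $b_a\in[3]$ for each $a\in[m]$. It
marks all columns $(l',\lambda)$ with $l'\neq l$, and it marks $(l,\lambda)$
exactly when the assignment makes~$\lambda$ true. Hence it passes
$\test(F_{i,a,b_a})$ exactly when literal~$b_a$ of clause~$a$ of
$\varphi_{i,j,l}$ is true. So an accepting run exists if and only if one of the
formulas is satisfiable.
\qed
\end{proof}

\subsection{The Construction}\label{sec:construction}

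Let $P$ be a table program of depth~$d$. We construct an instance $(G,X,k)$. For
each row~$j$ create a set~$B_j$ of $10d$ vertices of~$G$.

We first refine~$P$ into an acyclic digraph~$\Gamma$, whose vertices we call
\emph{nodes} and whose arcs we call \emph{steps}. Replace each arc of~$P$ by a
directed path, its \emph{route}. A route begins with an \emph{entry step},
continues with the steps for the instructions of the arc in their given order,
and ends with an \emph{exit step}. An instruction $\retire(j)$ gives $10d$
\emph{retire steps}, one for each vertex of~$B_j$. An instruction $\markcol(y)$
gives one \emph{mark step}, and $\test(F)$ gives one \emph{test step}. Finally,
add a step~$z$ from~$g$ to a new node~$g^+$. Put $c(x)=1$ if~$x$ is a retire or
mark step, and $c(x)=0$ for all other steps.

Every node $v\neq g^+$ receives a \emph{potential}
\[
\sigma(v)=\begin{cases}
9d-4i & \text{if $v$ is a junction in layer $i$,}\\
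9d-4i-2 & \text{if $v$ is interior to a route that starts in layer $i$.}
\end{cases}
\]
The potential drops by two along entry and exit steps, and is constant along
retire, mark, and test steps. We have $\sigma(s)=9d$ and $\sigma(g)=5d$, and all
other potentials lie between $5d+2$ and~$9d$. The graph~$G$ is completed as
follows.

\begin{enumerate}
\item For each node~$v$ create a vertex set~$K_v$, its \emph{lock}. Put
$K_s=\emptyset$. For $v\neq s$ the size of the lock is determined by requiring
\begin{equation}\label{eq:lock}
|K_v|=\sigma(u)-c(x)\qquad\text{for every step $x=(u,v)$.}
\end{equation}
This is consistent: if several steps enter~$v$, then they are exit steps and all
give the value $\sigma(v)+2$.
\item Let $B$ be the union of all locks and all sets~$B_j$. Make~$B$ a clique.
\item For each step $x=(u,v)$ other than~$z$ create a \emph{block}~$A_x$ of
$\sigma(v)$ vertices. Create a block~$A_z$ of $|B|+1$ vertices. Let $A$ be the
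union of all blocks, and make~$A$ a clique.
\item For each step $x=(u,v)$, including~$z$, join all of~$A_x$ to all of
$K_u\cup K_v$. If $x$ is the retire step for a vertex $b\in B_j$, also join all
of~$A_x$ to~$b$.
\item For each $(j,y)\in R\times C$ create a vertex~$e_{j,y}$, called a
\emph{cell}. Join it to all of~$B_j$. Also join it to all of~$A_x$ whenever $x$
is a step for $\markcol(y)$, or a step for $\test(F)$ with $(j,y)\in F$.
\end{enumerate}
The cells are pairwise nonadjacent, so $X:=A\cup B$ is a vertex cover. Put
$k:=|A|+9d-1$. Equation~\eqref{eq:lock} and the range of~$\sigma$ give
\begin{equation}\label{eq:range}
5d\leq|K_v|\leq9d\qquad\text{for every node } v\neq s.
\end{equation}
There are at most $10d|P|+1$ steps, every node but~$s$ is the head of a step,
and $|R|\leq|P|$. Therefore
\begin{equation}\label{eq:size}
10d|R|\leq|X|=\Oh(d^2|P|)\qquad\text{and}\qquad|V(G)\setminus X|=|R|\cdot|C|.
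\end{equation}
The instance can be built in time polynomial in $|P|+|R|\cdot|C|$.

\textbf{Intuition.}
A decomposition has to move from a bag containing~$A$ to a bag containing~$B$.
Think of removing~$A_x$ from the bag as executing step~$x$. Before this can
happen, the neighbors of~$A_x$ in~$B$ must enter the bag, and they stay there.
After executing a path from~$s$ to~$v$, the free space in the bag is
$\sigma(v)$. This is just enough for a step that leaves~$v$. It is not enough
for a step that needs two new locks. It is also not enough for an alternative at
an earlier junction, because the potential has dropped since then.

Retiring a row moves~$B_j$ into the bag, after which the cells of that row no
longer matter. For the active row~$j^*$ this option is unavailable, since
$B_{j^*}$ is larger than the free space. Its cells must therefore stay in the
bag from the moment one of their neighbors is removed. A mark step leaves room
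for one new cell, whereas a test step leaves room for none. On reaching~$g$ the
decomposition removes the large block~$A_z$, which frees enough space to finish.

\subsection{Properties of the Constructed Instance}\label{sec:properties}

A \emph{trace} is a directed path in~$\Gamma$ that starts at~$s$ and does not
use~$z$. It is \emph{complete} if it ends at~$g$. Complete traces correspond to
runs of~$P$, and every trace extends to a complete one.

Consider a complete trace with steps $x_1,\ldots,x_L$, nodes
$v_0=s,v_1,\ldots,v_L$, and active row~$j^*$. For $0\leq p\leq L$ let
$D_p:=A_{x_1}\cup\dots\cup A_{x_p}$ and
\[
Y_p:=(A\setminus D_p)\ \cup\ (N(D_p)\cap B)\ \cup\
\{e_{j^*,y}: \text{one of $x_1,\ldots,x_p$ marks $y$}\}.
\]
By construction, $Y_p\cap B$ consists of the locks $K_{v_0},\ldots,K_{v_p}$ and
the vertices belonging to the retire steps among $x_1,\ldots,x_p$. In
particular, $Y_p$ is disjoint from~$B_{j^*}$ and from all other locks.

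\begin{lemma}\label{lem:count}
For $0\leq p\leq L$ we have $|Y_p|=k+1-\sigma(v_p)$.
\end{lemma}

\begin{proof}
For $p=0$ we have $Y_0=A$ and $\sigma(s)=9d$. In passing from $Y_{p-1}$
to~$Y_p$ we lose the $\sigma(v_p)$ vertices of~$A_{x_p}$. We gain the
lock~$K_{v_p}$, one vertex of a set~$B_j$ if~$x_p$ is a retire step, and one
cell if it is a mark step. These vertices are new, since a trace repeats no
node, retires no row twice, and marks no column twice. By~\eqref{eq:lock} the
gain is $|K_{v_p}|+c(x_p)=\sigma(v_{p-1})$, and the lemma follows by induction.
\qed
\end{proof}

The sets~$Y_p$ form the backbone of a path decomposition when the run is
accepting.

\begin{lemma}\label{lem:complete}
If $P$ has an accepting run, then $\pw(G)\leq k$.
\end{lemma}

\begin{proof}
Use the notation above for the trace of an accepting run. Put
$Z_p:=Y_{p-1}\cup Y_p$ for $p\in[L]$, and
\[
Z_{L+1}:=Y_L\cup K_{g^+},\qquad Y_{L+1}:=(Y_L\setminus A_z)\cup B.
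\]
Consider the sequence of bags $Y_0,Z_1,Y_1,\ldots,Z_{L+1},Y_{L+1}$. For
$p\in[L]$ we have $Z_p=Y_p\cup A_{x_p}$, which has size $k+1$ by
Lemma~\ref{lem:count}. Since $|K_{g^+}|=\sigma(g)$, also $|Z_{L+1}|=k+1$. Every
bag~$Y_p$ has size at most~$k$; for $p=L+1$ this uses $|A_z|>|B|$.

Each vertex of~$A$ occupies an initial segment of the sequence. Each vertex
of~$B$, and each cell $e_{j^*,y}$ with $y$ marked by the run, occupies a final
segment. The cliques $A$ and~$B$ lie in $Y_0$ and~$Y_{L+1}$. The edges from a
block~$A_x$ to~$B$ are covered by~$Z_p$ if $x=x_p$, by~$Z_{L+1}$ if $x=z$, and
by~$Y_{L+1}$ otherwise.

It remains to handle the cells. Suppose first that step~$x_p$ marks~$y$. No
earlier step marks~$y$ or is a test step. So~$Z_p$ contains $e_{j^*,y}$ together
with all its neighbors in~$A$. Its edges to~$B$ are covered by~$Y_{L+1}$.

The other cells occur in no bag yet. We claim that the neighborhood of each of
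them lies in some~$Y_p$.
\begin{itemize}
\item For $e_{j,y}$ with $j\neq j^*$, let $x_p$ be the last retire step of the
trace. Then $Y_p$ contains~$B_j$ and the blocks of all mark and test steps
of~$\Gamma$, and hence contains $N(e_{j,y})$.
\item For $e_{j^*,y}$ with $y$ not marked by the run, no block~$A_{x_p}$ is
adjacent to the cell, because the run passes all its tests. Neither is~$A_z$.
Hence $N(e_{j^*,y})\subseteq Y_{L+1}$.
\end{itemize}
For each such cell~$e$, insert the bag $Y_p\cup\{e\}$ next to a bag~$Y_p$ that
contains~$N(e)$. The result is a path decomposition of~$G$ whose bags have size
at most $k+1$.
\qed
\end{proof}

The converse holds even for tree decompositions.

\begin{lemma}\label{lem:sound}
If $\tw(G)\leq k$, then $P$ has an accepting run.
\end{lemma}

\begin{proof}
Take a tree decomposition of width at most~$k$. As $A$ and~$B$ are cliques, the
tree contains a path whose bags $W_0,\ldots,W_h$ satisfy $A\subseteq W_0$ and
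$B\subseteq W_h$. For a step~$x$, let $\tau(x)$ be the largest index~$i$ with
$A_x\subseteq W_i$. Then $A_x\subseteq W_i$ for all $i\leq\tau(x)$.

\begin{numberedclaim}\label{claim:bags}
Let $x$ be a step and let $\tau(x)\leq i\leq h$.
\begin{enumerate}
\item[(a)] $N(A_x)\cap B\subseteq W_i$.
\item[(b)] If $e_{j,y}\in N(A_x)$ and $B_j\not\subseteq W_i$, then $i<h$ and
$e_{j,y}\in W_i\cap W_{i+1}$.
\end{enumerate}
\end{numberedclaim}

\begin{proof}
For $i=h$ both statements follow from $B\subseteq W_h$. Let $i<h$. Deleting the
tree edge between $W_i$ and~$W_{i+1}$ leaves a left part containing~$W_0$ and a
right part containing~$W_h$. A vertex that occurs in both parts lies in
$W_i\cap W_{i+1}$. Choose $a\in A_x\setminus W_{i+1}$. Since $a\in W_0$, it
occurs only in the left part. All vertices of~$A_x$ have the same neighbors
outside~$A$, so every vertex of $N(A_x)\setminus A$ occurs in the left part. All
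of~$B$ occurs in the right part, which proves~(a). For~(b), a vertex
$b\in B_j\setminus W_i$ occurs only in the right part, so its neighbor $e_{j,y}$
occurs there as well.
\claimqed
\end{proof}

List all steps of~$\Gamma$ as $x_1,x_2,\ldots$ in nondecreasing order of~$\tau$,
breaking ties arbitrarily. We show that an initial segment of this list is the
trace of an accepting run.

Suppose that $x_1,\ldots,x_p$ is a trace, with nodes $v_0,\ldots,v_p$, and that
$v_p\neq g$. This holds for $p=0$. The step $x:=x_{p+1}$ exists, since~$z$ has
not been listed yet. Extend the trace to a complete one in any way, let~$j^*$ be
the active row of the extension, and let $Y_0,\ldots,Y_p$ be the corresponding
sets.

\begin{numberedclaim}\label{claim:row}
$B_{j^*}\not\subseteq W_{\tau(x)}$.
\end{numberedclaim}

\begin{proof}
Otherwise, let $i\leq\tau(x)$ be the least index with $B_{j^*}\subseteq W_i$.
The steps with $\tau$-value below~$i$ are $x_1,\ldots,x_{p'}$ for some
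$p'\leq p$. The blocks of all other steps lie in~$W_i$. By
Claim~\ref{claim:bags}(a), so does $N(D_{p'})\cap B$. If one of
$x_1,\ldots,x_{p'}$ marks a column~$y$, then $i\geq1$ and
$B_{j^*}\not\subseteq W_{i-1}$. Applying Claim~\ref{claim:bags}(b) to that step
and the index $i-1$ gives $e_{j^*,y}\in W_i$. Thus $W_i$ contains the disjoint
sets $Y_{p'}$ and~$B_{j^*}$. By Lemma~\ref{lem:count},
\[
|W_i|\geq k+1-\sigma(v_{p'})+10d>k+1,
\]
contradicting the bound on the width.
\claimqed
\end{proof}

Let $U$ consist of the neighbors of~$A_x$ that lie in~$B$ or are cells of
row~$j^*$. The bag $W_{\tau(x)}$ contains the blocks of $x_{p+1},x_{p+2},\ldots$
by the choice of the order. By Claims~\ref{claim:bags} and~\ref{claim:row} it
also contains the rest of~$Y_p$ and all of~$U$. So Lemma~\ref{lem:count} yields
\begin{equation}\label{eq:budget}
|U\setminus Y_p|\leq\sigma(v_p).
\end{equation}
Write $x=(u,v)$, and call the nodes $v_0,\ldots,v_p$ \emph{visited}. The set~$U$
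contains $K_u\cup K_v$, and the lock of an unvisited node is disjoint
from~$Y_p$.

\begin{numberedclaim}\label{claim:next}
$u=v_p$.
\end{numberedclaim}

\begin{proof}
If $u\neq v_p$, then one of the following cases applies. Each of them
contradicts~\eqref{eq:budget}.

\textbf{Case 1: neither $u$ nor $v$ is visited.} Both differ from~$s$,
so~\eqref{eq:range} gives $|U\setminus Y_p|\geq10d>\sigma(v_p)$.

\textbf{Case 2: $v$ is visited and $u$ is not.} Since no step enters~$s$, the
node~$v$ is entered both by~$x$ and by a step of the trace. So~$v$ is a
junction, $x$ is an exit step, and $\sigma(u)=\sigma(v)+2$.
Apply~\eqref{eq:lock} to the step entering~$u$. As potentials do not increase
along steps, we obtain
\[
|U\setminus Y_p|\geq|K_u|\geq\sigma(u)-1>\sigma(v)\geq\sigma(v_p).
\]

\textbf{Case 3: $u$ is visited.} Since $u\neq v_p$, both~$x$ and a step of the
trace leave~$u$. So~$u$ is a junction, and these are the entry steps of two
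different routes. The node~$v$ is entered only by~$x$ and is therefore
unvisited. The potential dropped when the trace left~$u$, so
$|U\setminus Y_p|\geq|K_v|=\sigma(u)>\sigma(v_p)$.
\claimqed
\end{proof}

As $v_p\neq g$, Claim~\ref{claim:next} shows that $x_1,\ldots,x_{p+1}$ is again
a trace. Suppose that~$x$ is a step for $\test(F)$. All retire steps precede it,
so~$j^*$ is the active row of every complete trace that starts with
$x_1,\ldots,x_{p+1}$. The node~$v$ is unvisited because~$\Gamma$ is acyclic, and
$|K_v|=\sigma(v_p)$ by~\eqref{eq:lock}. Hence~\eqref{eq:budget} forces
$U\setminus Y_p=K_v$. Every cell $e_{j^*,y}$ with $(j^*,y)\in F$ lies in~$U$,
and therefore in~$Y_p$. This means that~$y$ has been marked, so the test is
passed.

Repeating the argument, we extend the trace until it reaches~$g$. The
corresponding run passes all its tests and is thus accepting.
\qed
\end{proof}

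\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We may assume that~$\alpha$ is rational. Otherwise, replace it by a rational
$\alpha'\in[1,\alpha]$ with $\alpha-\alpha'\leq\epsilon/2$, and
replace~$\epsilon$ by~$\epsilon/2$. For rational~$\alpha$ the restriction in the
theorem can be checked in polynomial time.

\begin{lemma}\label{lem:composition}
For rational $\alpha\in[1,2]$, there is an \OR-cross-composition of cost
$t^{1/(1+\alpha)+o(1)}$ of \SAT into \TWVC, and also into \PWVC, whose outputs
satisfy $|V(G)\setminus X|\leq|X|^\alpha$.
\end{lemma}

\begin{proof}
Call two formulas equivalent if they have the same number~$n$ of occurring
variables and the same number $m\geq1$ of clauses. Strings that do not encode
such a formula are no-instances and form one further class. For that class we
output $G=K_2$ with $X=V(G)$ and $k=0$.

Given $t$ equivalent formulas, rename their variables to $\xi_1,\ldots,\xi_n$.
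For an integer $\rho\geq1$ put $r=2^\rho$,
$\kappa=\lfloor(\alpha-1)\rho\rfloor$, and $q=2^\kappa$, and choose the
least~$\rho$ with $r^2q\geq t$. Raising~$\rho$ by one multiplies $r^2q$ by at
most eight, so $r^2q\leq8t$. Since $r^{\alpha-1}/2<q\leq r^{\alpha-1}$, we have
$r=\Oh(t^{1/(1+\alpha)})$. Repeat some inputs to obtain exactly $r^2q$ formulas.
Build the program~$P$ of Lemma~\ref{lem:program}, and from it the instance
$(G,X,k)$ of Section~\ref{sec:construction}. This takes polynomial time.

If some formula is satisfiable, then $\tw(G)\leq\pw(G)\leq k$ by
Lemmas~\ref{lem:program} and~\ref{lem:complete}. If none is, then
$\pw(G)\geq\tw(G)>k$ by Lemmas~\ref{lem:program} and~\ref{lem:sound}. The depth
of~$P$ is $d=\Oh(n+m+\log t)$, so~\eqref{eq:size} gives
\[
|X|=\Oh(rd^4)=\Oh\bigl(t^{1/(1+\alpha)}(1+\log t)^4(n+m)^4\bigr).
\]
Finally, $d\geq n$ and~\eqref{eq:size} imply
$|V(G)\setminus X|=2nqr\leq2nr^\alpha\leq(10dr)^\alpha\leq|X|^\alpha$.
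\qed
\end{proof}

Theorem~\ref{thm:main} now follows from Theorem~\ref{thm:framework} with
$\delta=1+\alpha$. For $\alpha=1$ the instances have $|V(G)|\leq2|X|$, so the
theorem excludes generalized kernels of size $\Oh(|V(G)|^{2-\epsilon})$, which
is the lower bound of~\cite{Jansen15}. For $\alpha=2$ we obtain the following.

\begin{corollary}\label{cor:cubic}
Let $0<\epsilon<1$ and assume \ncontainment. Then neither \TWVC nor \PWVC has
\begin{enumerate}
\item a generalized kernel of size $\Oh(|X|^{3-\epsilon})$;
\item a kernel with $\Oh(|X|^{3-\epsilon})$ edges, or one with
$\Oh(|X|^{3/2-\epsilon})$ vertices;
\item a kernel with $\Oh(|X|^{2-\epsilon})$ vertices whose output has a
parameter value in $\Oh(|X|)$.
\end{enumerate}
The first item also holds if $X$ is only required to be a feedback vertex set.
\end{corollary}

\begin{proof}
The first item is immediate from Theorem~\ref{thm:main}, and every vertex cover
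is a feedback vertex set. For the other items we encode the output $(G',X',k')$
of the kernel, where we may assume $k'\leq|V(G')|$. If $G'$ has $M$ edges, then
after discarding isolated vertices the instance fits into $\Oh(M\log M)$ bits.
If $|X'|=\Oh(|X|)$, then it fits into $\Oh(|X|\cdot|V(G')|)$ bits. In each case
we get $\Oh(|X|^{3-\epsilon/2})$ bits, contradicting the first item.
\qed
\end{proof}

\section{Quadratic-Vertex Kernel for Pathwidth [VC]}\label{sec:kernel}

For \TWVC, Corollary~\ref{cor:cubic} is matched by the kernel
of~\cite{Jansen15}. We now match it for \PWVC. Throughout this section, $X$ is a
vertex cover of~$G$ and $I:=V(G)\setminus X$. For $T\subseteq I$, let $S(T)$ be
the set of nonadjacent pairs of distinct vertices of~$X$ that have a common
neighbor in~$T$.

\begin{definition}
A set $T\subseteq I$ is \emph{doubly covering} if every pair in $S(T)$ can be
assigned two of its common neighbors in~$T$, with no vertex assigned to more
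than one pair.
\end{definition}

This is the condition under which Jansen~\cite{Jansen15} eliminates~$T$ in his
kernel for treewidth. For pathwidth we keep the vertices of~$T$ and only add the
missing edges.

\begin{lemma}\label{lem:fill}
Let $T$ be doubly covering, and let $G^+$ be obtained from~$G$ by adding all
pairs in $S(T)$ as edges. Then $\pw(G^+)=\pw(G)$.
\end{lemma}

\begin{proof}
Since $G$ is a subgraph of~$G^+$, it suffices to show $\pw(G^+)\leq\pw(G)$. Let
$W_1,\ldots,W_h$ be a path decomposition of~$G$ of width~$k$, and let $J_v$ be
the interval of indices of the bags containing~$v$. For every pair
$\{u,w\}\in S(T)$ with $\max J_u<\min J_w$, add~$u$ to all bags~$W_i$ with
$\max J_u<i\leq\min J_w$. All these additions refer to the original intervals.
Then remove~$T$ from all bags. The resulting bags $W'_1,\ldots,W'_h$ form a path
decomposition of $G^+-T$.

If the pair $\{u,w\}$ causes an addition to~$W_i$, then both vertices assigned
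to it lie in~$W_i$, because their intervals meet $J_u$ and~$J_w$. Hence~$W_i$
gains at most $|W_i\cap T|/2$ vertices while losing $|W_i\cap T|$. It follows
that $|W'_i|\leq k+1$ for all~$i$, and that $|W'_i|\leq k$ whenever $W_i$
meets~$T$.

Consider $v\in T$. Its neighborhood is a clique of $G^+-T$, so the new intervals
of its neighbors pairwise intersect. Each of them also meets~$J_v$. By the Helly
property there is an index $i\in J_v$ with $N(v)\subseteq W'_i$. As $v\in W_i$,
we have $|W'_i|\leq k$, and we can insert the bag $W'_i\cup\{v\}$ next
to~$W'_i$. Doing so for all $v\in T$ gives a path decomposition of~$G^+$ of
width at most~$k$.
\qed
\end{proof}

The vertices of~$T$ are simplicial in~$G^+$. Bodlaender et
al.~\cite[Rules 2 and 5]{BodlaenderJK12} showed how to bound the number of
simplicial vertices. We include their argument in the form that we need.

\begin{lemma}[cf.~\cite{BodlaenderJK12}]\label{lem:simplicial}
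Let $v\in I$ be simplicial and not isolated. Suppose that for all
$u,w\in N(v)$, including $u=w$, some simplicial vertex in $I\setminus\{v\}$ is
adjacent to both $u$ and~$w$. Then $\pw(G-v)=\pw(G)$.
\end{lemma}

\begin{proof}
Take an optimal path decomposition of $G-v$. Among the vertices of~$N(v)$,
let~$u$ be one whose interval starts last and~$w$ one whose interval ends first.
Every bag containing $u$ and~$w$ then contains~$N(v)$. Let
$v'\in I\setminus\{v\}$ be simplicial and adjacent to both. The clique $N[v']$
lies in some bag~$W$, so $N(v)\subseteq W\setminus\{v'\}$. Delete~$v'$ from all
other bags and insert the bag $(W\setminus\{v'\})\cup\{v\}$ next to~$W$. This is
a path decomposition of~$G$ of no larger width. The other inequality holds
because $G-v$ is a subgraph of~$G$.
\qed
\end{proof}

As in~\cite{Jansen15}, doubly covering sets are found with the following special
case of the $q$-expansion lemma, which builds on work of
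Thomass\'e~\cite{Thomasse10}.

\begin{expansion}[\cite{FominLMPS11}]
Let $H$ be a bipartite graph with sides $V_1$ and~$V_2$, where $|V_2|>2|V_1|$
and no vertex of~$V_2$ is isolated. In polynomial time one can find a nonempty
set $T\subseteq V_2$ such that each vertex of $N_H(T)$ can be assigned two of
its neighbors in~$T$, with no vertex of~$T$ assigned twice.
\end{expansion}

\begin{theorem}\label{thm:kernel}
\PWVC has a kernel that leaves~$X$ unchanged and has at most $|X|^2+|X|$
vertices. Its output can be encoded in $\Oh(|X|^3)$ bits.
\end{theorem}

\begin{proof}
We may assume $k<|X|$: the bags $X\cup\{v\}$ show that $\pw(G)\leq|X|$, so
otherwise we can delete~$I$ and set $k=|X|$. Let $V_1$ be the set of non-edges
of~$G[X]$, and let $V_2$ be the set of non-simplicial vertices in~$I$. Apply the
following rules as long as possible, updating $V_1$ and~$V_2$ each time.
\begin{enumerate}
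\item If $|V_2|>2|V_1|$, form the bipartite graph~$H$ that joins a pair in~$V_1$
to its common neighbors in~$V_2$. No vertex of~$V_2$ is isolated in~$H$, so the
Expansion Lemma gives a nonempty set~$T$. This set is doubly covering, and
$S(T)=N_H(T)\neq\emptyset$. Add the pairs in $S(T)$ as edges.
\item If a vertex of~$I$ is isolated or satisfies the conditions of
Lemma~\ref{lem:simplicial}, delete it.
\end{enumerate}
By Lemmas~\ref{lem:fill} and~\ref{lem:simplicial} the rules preserve the
pathwidth, and $X$ remains a vertex cover. Each application adds an edge
inside~$X$ or deletes a vertex, so the process takes polynomial time.

Let $M$ be the final number of edges in~$G[X]$. As the first rule does not
apply, $I$ has at most $2\bigl(\binom{|X|}{2}-M\bigr)$ non-simplicial vertices.
As the second rule does not apply, each simplicial vertex $v\in I$ has neighbors
$u,w$ such that no other simplicial vertex of~$I$ is adjacent to both. The set
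$\{u,w\}$ is a single vertex or an edge of~$G[X]$, and it determines~$v$.
So~$I$ has at most $|X|+M$ simplicial vertices. In total,
\[
|V(G)|\leq2|X|+2\binom{|X|}{2}=|X|^2+|X|.
\]
Recording the neighbors in~$X$ of every vertex takes $\Oh(|X|^3)$ bits.
\qed
\end{proof}

\section{Conclusion}

Assuming \ncontainment, the optimal exponent for the bitsize of kernels is three
for both \TWVC and \PWVC. Once the number of vertices outside the cover has been
reduced to $\Oh(|X|^2)$, simply writing down their neighborhoods is essentially
optimal. Two questions remain.

Corollary~\ref{cor:cubic} shows that the exponent two in the number of vertices
is optimal for kernels that increase the parameter by at most a constant factor.
For arbitrary kernels it only gives the exponent~$3/2$. Can the number of
vertices be made subquadratic by allowing a larger vertex cover in the output?

For \Treewidth parameterized by a feedback vertex set of size~$\ell$, we have
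excluded kernels with $\Oh(\ell^{3-\epsilon})$ bits, while the kernel
of~\cite{BodlaenderJK13} has $\Oh(\ell^4)$ vertices. Our construction uses only
isolated vertices outside~$X$. Can a stronger bound be obtained by replacing the
cells with trees?

\end{document}
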